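\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dist}{dist}

\title{Excluded Minors for Tree-Induced Divisors on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the graphs on which, for every choice of edge lengths, every divisor of positive rank comes from a harmonic morphism to a tree. They are the graphs that do not have the triangle with a loop at each vertex as a minor. Divisorial and geometric gonality therefore agree on these graphs, which extends the theorem of Mascuch and Teixidor i Bigas for graphs of pseudocompact type. We also determine the graphs on which every such divisor lifts, with positive rank, to a curve of the same genus in residue characteristic zero. Here exactly one more minor must be excluded.
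\end{abstract}
\maketitle

\section{Introduction}

On an algebraic curve, a divisor of positive rank moves in a pencil, and the pencil defines a map to $\mathbb P^1$. On a metric graph $\Gamma$, the counterpart of such a map is a finite harmonic morphism from a tropical modification of $\Gamma$ to a metric tree. A divisor is called tree-induced if it is linearly equivalent to the retraction of a fiber of such a morphism. Tree-induced divisors have positive rank, but a divisor of positive rank need not be tree-induced. In fact the divisorial gonality, the least degree of a positive-rank divisor, can be smaller than the geometric gonality, the least degree of a tree-induced divisor. An example of Luo \cite[Example~5.13]{ABBR2} shows that this happens already in degree $3$.

The two gonalities are known to match in degree $2$, by work of Chan \cite{C}, and in degree $3$ away from necklace graphs, by work of Melo and Zheng \cite{MZ1,MZ2}. Mascuch and Teixidor i Bigas \cite{MT} proposed looking for combinatorial types on which they match for all edge lengths. They proved that every positive-rank divisor, of any degree, is tree-induced on a metric graph of pseudocompact type, meaning one whose canonical loopless model becomes a tree when parallel edges are identified. When this tree is a path, they also showed that the divisor lifts to a positive-rank divisor on a curve of the same genus.

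We find the exact range of validity of both statements. Graphs are connected and may have loops and parallel edges. Call a subgraph \emph{cyclic} if it is connected and contains a cycle. A \emph{looped triangle} in a graph $G$ consists of three pairwise disjoint cyclic subgraphs, each two of which are joined by an edge. A \emph{looped tripod} consists of three cyclic subgraphs and a fourth connected subgraph, all pairwise disjoint, such that each of the first three is joined to the fourth by an edge. Thus $G$ contains one of these configurations when it has the corresponding graph of Figure~\ref{fig:minors} as a minor.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\draw (90:1)--(210:1)--(330:1)--cycle;
\foreach \a in {90,210,330}{\fill (\a:1) circle (2.5pt); \draw (\a:1.35) circle (0.35);}
\begin{scope}[xshift=6cm]
\fill (0,0) circle (2.5pt);
\foreach \a in {90,210,330}{\draw (0,0)--(\a:1); \fill (\a:1) circle (2.5pt); \draw (\a:1.35) circle (0.35);}
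\end{scope}
\end{tikzpicture}
\caption{The looped triangle and the looped tripod.}
\label{fig:minors}
\end{figure}

\begin{Th}\label{thm:gonality}
If $G$ contains no looped triangle, then divisorial and geometric gonality are equal for every choice of edge lengths on $G$.
\end{Th}

This follows from our main theorem, which concerns individual divisors and is an equivalence.

\begin{Th}\label{thm:main}
For a graph $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item for every choice of edge lengths on $G$, every positive-rank divisor is tree-induced;
\item $G$ contains no looped triangle.
\end{enumerate}
\end{Th}

A \emph{genus-preserving lift} of a divisor $D$ on $\Gamma$ consists of an algebraically closed complete non-Archimedean field of residue characteristic $0$, a smooth proper connected curve $X$ over it with genus $g(\Gamma)$ and skeleton $\Gamma$, and a divisor of rank at least $1$ on $X$ whose tropicalization is linearly equivalent to $D$.

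\begin{Th}\label{thm:lifting}
For a graph $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item for every choice of edge lengths on $G$, every positive-rank divisor has a genus-preserving lift;
\item $G$ contains neither a looped triangle nor a looped tripod.
\end{enumerate}
\end{Th}

In both theorems, when (ii) fails we find counterexamples of degree $g(G)-1$ for a nonempty open set of edge lengths. The curve in Theorem~\ref{thm:lifting} may depend on the divisor. For lifting to a prescribed curve, under hypotheses on the edge lengths, see \cite{CJP,He}.

Graphs of pseudocompact type contain no looped triangle, and in the path case they contain no looped tripod, so we recover \cite[Theorem~1.2]{MT} and the genus-preserving part of \cite[Corollary~5.3]{MT}. Our theorems also apply to graphs that are far from being trees of multiple edges. For example, both apply to every graph without three disjoint cycles, and hence to wheels, the Petersen graph, $K_8$ and $K_{5,n}$.

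The proof has three steps. First, each cyclic subgraph $S$ imposes a closed condition on the linear system $|D|$, and any tree of divisors that meets all these conditions can be completed to a harmonic morphism. Second, we shrink $|D|$ by freezing as many edges as possible while still meeting all the conditions. By maximality, it is then enough to connect one reduced divisor for each frozen cyclic component. Third, if there is no looped triangle, these components are arranged along a tree, and the reduced divisors can be connected along it. This last step adapts the transition functions of \cite{MT}. We also use several ideas from Luo's work on tropical convexity \cite{L2}: the metric on $|D|$, reduced divisors in incomplete linear systems, and the description of harmonic morphisms by trees of divisors. Our counterexamples are built from the divisors of Lim, Payne and Potashnik on the loop of loops \cite{LPP} and from the known obstruction to lifting hyperelliptic graphs \cite{ABBR2,KY}.

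Section~\ref{sec:prelims} fixes notation and states the results that we quote. Section~\ref{sec:tree-induced} gives criteria, on an arbitrary metric graph, for a divisor to be tree-induced and to have a genus-preserving lift. Section~\ref{sec:sufficiency} proves that (ii) implies (i) in Theorems~\ref{thm:main} and~\ref{thm:lifting}, and Section~\ref{sec:necessity} proves the converses. Section~\ref{sec:examples} gives examples and shows that the equality of gonalities alone has no description by excluded minors.

\section{Tropical Preliminaries}\label{sec:prelims}

Our sign conventions are those of \cite{MT}.

\subsection{Metric Graphs}
Throughout, $G$ is a finite connected graph with at least one edge, and $\Gamma$ is the metric graph obtained by giving its edges positive real lengths. We call $G$, or any subdivision of it, a model of $\Gamma$. Subgraphs are regarded as closed subsets of $\Gamma$, so disjoint subgraphs have no common vertex. A cycle is a subgraph homeomorphic to a circle. The genus $g(\Gamma)=g(G)$ is the first Betti number. For a point $z$ of a subgraph $S$, we write $\val_S(z)$ for the number of tangent directions at $z$ along $S$. A tropical modification $\Gamma'$ is obtained by attaching finitely many metric trees to $\Gamma$, each at one point, and $\rho:\Gamma'\to\Gamma$ denotes the retraction. Trees and paths may consist of a single point.

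\subsection{Divisors}
Rational functions on $\Gamma$ are continuous and piecewise linear with integer slopes, and $\ddiv(f)(x)$ is the sum of the outgoing slopes of $f$ at $x$. For a divisor $D$ we put
\[
R(D)=\{f: D+\ddiv(f)\geq0\},\qquad |D|=\{D+\ddiv(f):f\in R(D)\}.
\]
The set $R(D)$ is closed under adding constants and taking pointwise maxima. The divisor $D$ has positive rank if every point of $\Gamma$ lies in the support of a member of $|D|$. By Luo's theorem on rank-determining sets \cite{L1}, it is enough to check this at the vertices of a loopless model.

We give $|D|$ the metric
\[
\delta\bigl(E,E+\ddiv(f)\bigr)=\max f-\min f.
\]
If $E\in|D|$ and $h\in R(E)$ has maximum $0$, the divisors $E+\ddiv(\max(h,-\lambda))$ for $0\leq\lambda\leq-\min h$ form an isometrically embedded interval from $E$ to $E+\ddiv(h)$, called the \emph{tropical segment} between them. In particular $|D|$ is connected. The following facts are standard.

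\begin{Lemma}\label{lem:compact}
Let $E$ be effective of degree $d$. All slopes of functions in $R(E)$ have absolute value at most $d$. For $q\in\Gamma$, the set $\{f\in R(E):f(q)=0\}$ is compact in the uniform norm. In particular $|E|$ is compact.
\end{Lemma}

\begin{proof}
If $f\in R(E)$ is linear of slope $\mu$ near an interior point $x$ of an edge, then the effective divisor $E+\ddiv(\max(f,f(x)))$ has coefficient at least $|\mu|$ at $x$. Hence $|\mu|\leq d$. By the Arzel\`a--Ascoli theorem, it remains to see that $R(E)$ is closed. Take a model whose vertices include $\supp(E)$. On each edge, a member of $R(E)$ is a maximum of affine functions with slopes in $\{-d,\dots,d\}$, and this persists under uniform limits. The outgoing slope of a convex function at an endpoint is an infimum of difference quotients, so it is upper semicontinuous. The inequalities at the vertices therefore persist as well.
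\end{proof}

\subsection{Harmonic Morphisms}
A morphism of metric graphs is a continuous map which, for suitable models, sends each edge either to a vertex or linearly onto an edge, with a positive integer expansion factor. It is finite if no edge is contracted. A morphism $\psi$ is harmonic if, for each point $x$, the sum of the expansion factors of the tangent directions at $x$ lying over a tangent direction $\eta$ at $\psi(x)$ does not depend on $\eta$. This sum is the local degree $m_\psi(x)$. The fibers are the divisors $\psi^*(t)=\sum_{\psi(x)=t}m_\psi(x)x$, and $\psi^*(\ddiv(f))=\ddiv(f\circ\psi)$.

A divisor $D$ on $\Gamma$ is \emph{tree-induced} if $D\sim\rho_*\psi^*(t)$ for a finite harmonic morphism $\psi:\Gamma'\to T$ from a tropical modification to a metric tree. The definition in \cite{MT} also allows non-degenerate morphisms that contract edges. By \cite[Lemma~3.4]{MT}, it gives the same divisors.

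\subsection{Lifting}
Let $K$ be an algebraically closed complete non-Archimedean field whose residue field $\kappa$ has characteristic $0$. If $\Gamma$ is a skeleton of a curve $X/K$, retraction to $\Gamma$ defines a map $\trop$ on divisors which preserves linear equivalence.

A metrized complex is a metric graph with a model and, at each vertex $x$, a smooth proper connected $\kappa$-curve $C_x$ with distinct marked points indexed by the tangent directions at $x$. A skeleton of $X$ has this structure, and $g(X)=g(\Gamma)+\sum_xg(C_x)$. A finite harmonic morphism of metrized complexes is a finite harmonic morphism $\psi$ together with maps $C_x\to C_{\psi(x)}$ of degree $m_\psi(x)$. Each marked point must pull back to the sum of the marked points of the directions above it, weighted by their expansion factors.

\begin{Th}[Amini--Baker--Brugall\'e--Rabinoff {\cite{ABBR1}}; see also {\cite[Sections 1 and 2]{ABBR2}}]\label{thm:ABBR}
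\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\pi:X\to\mathbb P^1$ be a finite morphism and let $\Gamma$ be a skeleton of $X$. There is a skeleton $T$ of $\mathbb P^1$ such that $\Gamma'=\pi^{-1}(T)$ is a skeleton containing $\Gamma$, and $\pi$ induces a finite harmonic morphism of metrized complexes $\psi:\Gamma'\to T$.
\item If $K$ has value group $\mathbb R$, then every finite harmonic morphism of metrized complexes of $\kappa$-curves is induced by a finite morphism of smooth proper connected $K$-curves.
\end{enumerate}
\end{Th}

Whenever $\pi$ induces $\psi$, the fibers of $\pi$ tropicalize to fibers of $\psi$. This is harmonicity for the skeleta obtained by adding the points of a fiber as punctures.

\section{Tree-Induced Divisors}\label{sec:tree-induced}

In this section $D$ is a divisor of positive degree on an arbitrary metric graph $\Gamma$. For points $s,t$ of a metric tree $T$, put
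\[
\beta_{s,t}(y)=\tfrac12\bigl(\dist(y,t)-\dist(y,s)\bigr).
\]
This function has slope $-1$ along the path from $s$ to $t$ and slope $0$ elsewhere. Thus it is minimal at $t$ and has divisor $t-s$. Also $\beta_{s,t}+\beta_{t,u}=\beta_{s,u}$.

\begin{Def}
A \emph{tree system} in $|D|$ consists of a metric tree $T$, a morphism $\varphi:\Gamma\to T$, not necessarily surjective, and divisors $D_t\in|D|$ for $t\in T$ such that
\begin{equation}\label{eq:system}
D_t=D_s+\ddiv(\beta_{s,t}\circ\varphi)\qquad\text{for all }s,t\in T.
\end{equation}
We put $m(x)=D_{\varphi(x)}(x)$. The tree system is a \emph{pencil} if $m(x)\geq1$ for all $x\in\Gamma$.
\end{Def}

Since $\delta(D_s,D_t)\leq\dist(s,t)$, the divisors of a tree system form a compact connected subset of $|D|$. For a tangent direction $\eta$ at $\varphi(x)$, let $a_\eta(x)$ be the sum of the expansion factors of the directions at $x$ lying over $\eta$. If $t\neq\varphi(x)$ lies in the direction $\eta$, then \eqref{eq:system} gives
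\begin{equation}\label{eq:local}
D_t(x)=m(x)-a_\eta(x).
\end{equation}
Hence $m(x)=\max_tD_t(x)$, and $m(x)\geq1$ unless $\varphi$ is constant near $x$.

The next lemma is a form of Luo's correspondence between harmonic morphisms and dominant tropical trees \cite{L2}. The construction in it is also the one used in \cite[Section~5]{MT}.

\begin{Lemma}\label{lem:pencil}
The divisor $D$ is tree-induced if and only if $|D|$ contains a pencil.
\end{Lemma}

\begin{proof}
Suppose that $\psi:\Gamma'\to T$ shows $D$ to be tree-induced. Put $\varphi=\psi|_\Gamma$ and $D_t=\rho_*\psi^*(t)$. Then \eqref{eq:system} holds because $\rho_*\ddiv(f)=\ddiv(f|_\Gamma)$ for every rational function $f$ on $\Gamma'$, and $m(x)\geq m_\psi(x)\geq1$.

Conversely, take a pencil. Each $D_t$ has finite support, so $\varphi$ contracts no segment. For $x\in\Gamma$ and a tangent direction $\eta$ at $\varphi(x)$, let $T_\eta$ be the closure of the corresponding component of $T\setminus\{\varphi(x)\}$. Attach $m(x)-a_\eta(x)$ copies of $T_\eta$ at $x$, and map each identically to $T_\eta$. By \eqref{eq:local}, the number of copies is $D_t(x)$ for a leaf $t$ of $T$, so it is nonnegative, and it is zero for all but finitely many $x$. We obtain a finite harmonic morphism $\psi:\Gamma'\to T$, with local degree $m(x)$ at $x\in\Gamma$ and $1$ elsewhere. By \eqref{eq:local} again, $\rho_*\psi^*(t)=D_t$.
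\end{proof}

We will build tree systems one segment at a time.

\begin{Lemma}\label{lem:graft}
Let $(T,\varphi,(D_t))$ be a tree system, let $s\in T$, and let $h\in R(D_s)$ have maximum $0$. Suppose that $\varphi(x)=s$ whenever $h(x)<0$. Attach the segment $[0,-\min h]$ to $T$ by gluing $0$ to $s$. Where $h(x)<0$, redefine $\varphi(x)$ to be the point $-h(x)$ of this segment, and for $\lambda$ in the segment put $D_\lambda=D_s+\ddiv(\max(h,-\lambda))$. The result is a tree system.
\end{Lemma}

\begin{proof}
The new map $\varphi'$ is a morphism, since $\varphi=s$ on the closure of $\{h<0\}$. For $t\in T$, the function $\beta_{s,t}$ is constant on the new segment, so $\beta_{s,t}\circ\varphi'=\beta_{s,t}\circ\varphi$. For $\lambda$ in the new segment, $\beta_{s,\lambda}\circ\varphi'=\max(h,-\lambda)+\lambda/2$. Thus \eqref{eq:system} holds for all pairs that include the given point $s$, and hence for all pairs.
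\end{proof}

We call this operation \emph{grafting $h$ at $s$}. The next definition isolates what can prevent a tree system from being completed to a pencil by grafting.

\begin{Def}
Let $S$ be a cyclic subgraph of $G$. An effective divisor $E$ is \emph{deficient on $S$} if there is a point $z\in S$ such that $S\setminus\{z\}$ is connected, $E$ vanishes on $S\setminus\{z\}$, and $E(z)<\val_S(z)$. A subset of $|D|$ is \emph{unobstructed} if, for every cyclic subgraph $S$ of $G$, it contains a divisor that is not deficient on $S$. A tree system is unobstructed if its set of divisors is.
\end{Def}

The point $z$ need not be a vertex of $G$, but there are only finitely many subgraphs $S$. If $E$ is deficient on $S$, then so is every effective divisor that is at most $E$ on $S$.

\begin{Lemma}\label{lem:rigid}
Let $S$ be a cyclic subgraph of $G$.
\begin{enumerate}[label=(\roman*)]
\item The divisors deficient on $S$ form an open subset of $|D|$.
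\item If $N\subseteq|D|$ is connected and all its members are deficient on $S$, then any two members of the closure of $N$ differ by the divisor of a function that is constant on $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $E\in|D|$ be deficient on $S$, with $z$ as in the definition. Choose a loopless subdivision of $G$ whose vertices include $z$ and $\supp(E)$. Let $f\in R(E)$, and suppose that $\max f-\min f$ is smaller than every edge length of this model. We claim that $f$ is constant on $S$.

The function $f$ is convex on each edge. If an outgoing slope at a vertex were positive, $f$ would increase by at least the length of that edge. So all outgoing slopes at vertices are at most $0$. At a vertex $v\neq z$ of $S$ their sum is at least $-E(v)=0$, so they all vanish. Hence $f$ is constant on each edge of $S$ not containing $z$. As $S\setminus\{z\}$ is connected, $f$ has a common value $c$ at the vertices of $S$ other than $z$. Convexity on the edges of $S$ at $z$ gives $f(z)\geq c$. If $f(z)>c$, each of these $\val_S(z)$ edges has negative outgoing slope at $z$, and $E(z)+\ddiv(f)(z)<0$, a contradiction. So $f(z)=c$. On each of these edges $f$ is now convex, with equal values at the ends and slope $0$ at one end, so it is constant. This proves the claim.

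We have also shown that $E+\ddiv(f)\leq E$ on $S$, which gives (i). For (ii), call two members of $|D|$ equivalent if they differ by the divisor of a function constant on $S$. The equivalence classes are closed, and by the claim they meet $N$ in open subsets of $N$. So $N$, and with it its closure, lies in one class.
\end{proof}

\begin{Prop}\label{prop:completion}
If $|D|$ contains an unobstructed tree system, with tree $T_0$, then $D$ is tree-induced. If $T_0$ is a path, then $D$ has a genus-preserving lift.
\end{Prop}

\begin{proof}
Consider any unobstructed tree system, and let $Z=\{x:m(x)\geq1\}=\bigcup_t\supp(D_t)$. In a model on whose edges $\varphi$ is linear, $Z$ contains each non-contracted edge and meets each contracted edge in a finite set. Thus $Z$ is closed and nonempty, and its complement has finitely many components. Let $U$ be one of them. The map $\varphi$ has a constant value $s$ on the closure of $U$.

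For $z\in\partial U$, let $k(z)$ be the number of tangent directions at $z$ pointing into $U$. We claim that
\begin{equation}\label{eq:enough}
D_s(z)=m(z)\geq k(z).
\end{equation}
This is clear if $k(z)=1$. Otherwise, since $U$ is connected, the first of these directions can be joined to each of the others by a cycle through $z$ in $U\cup\{z\}$. The union $S$ of these cycles is a cyclic subgraph of $G$, the set $S\setminus\{z\}$ is connected and contained in $U$, and $\val_S(z)=k(z)$. If $m(z)<k(z)$, every $D_t$ would be deficient on $S$. This proves \eqref{eq:enough}.

If $U$ contains a vertex of $G$, let $\varepsilon$ be the least distance from such a vertex to $\Gamma\setminus U$. If not, $U$ is an open interval, and we let $\varepsilon$ be half its length. Put
\[
h(x)=-\min\{\varepsilon,\dist(x,\Gamma\setminus U)\}.
\]
The open segments of length $\varepsilon$ leading from $\partial U$ into $U$ are disjoint and contain no vertex of $G$. The function $h$ has slope $-1$ along them and slope $0$ elsewhere, so $h\in R(D_s)$ by \eqref{eq:enough}. Graft $h$ at $s$. The new tree system contains all the old divisors, so it is unobstructed. The set $Z$ grows to include a new vertex of $G$ in the first case, and all of $U$ in the second. After finitely many steps of the first kind, $Z$ contains all vertices, and after finitely many of the second kind, $Z=\Gamma$. We have a pencil, so $D$ is tree-induced by Lemma~\ref{lem:pencil}.

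Now suppose that $T_0$ is a path, and let $\psi:\Gamma'\to T$ be the resulting harmonic morphism. The grafting steps and the construction of Lemma~\ref{lem:pencil} create no expansion factors greater than $1$. So every segment with expansion factor greater than $1$ maps into $T_0$. We finish as in \cite[Proposition~4.2]{MT}. Choose $K$ with value group $\mathbb R$ and residue field $\kappa$ of characteristic $0$, choose models with $V(\Gamma')=\psi^{-1}(V(T))$, and place $\mathbb P^1_\kappa$ at every vertex. At a vertex $t$ of $T$, there are at most two directions along $T_0$; mark them by points among $0$ and $\infty$. For each $x\in\psi^{-1}(t)$, the expansion factors over each of these directions form a partition of $m_\psi(x)$. Choose a rational function of degree $m_\psi(x)$ on $\mathbb P^1_\kappa$ whose zeros and poles have the prescribed multiplicities, and mark the directions at $x$ accordingly. Mark the other directions at $t$ by distinct points of $\kappa^\times$ over which none of these finitely many functions is ramified, and mark the directions above them by the preimages. This makes $\psi$ a finite harmonic morphism of metrized complexes. By Theorem~\ref{thm:ABBR}(ii), it lifts to a map from a curve of genus $g(\Gamma)$ to a curve of genus $0$. A fiber of this map is the required lift.
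\end{proof}

\section{Graphs with No Looped Triangle}\label{sec:sufficiency}

In this section $D$ has positive rank. For a set $F$ of edges of $G$ and $E\in|D|$, put
\[
R_F(E)=\{f\in R(E): f\text{ is constant on each edge in }F\},\qquad
|E|_F=\{E+\ddiv(f):f\in R_F(E)\}.
\]
The set $|E|_F$ is compact, contains the tropical segment between any two of its members, and is unchanged if $E$ is replaced by one of its members.

The set $|E|_\varnothing=|D|$ is unobstructed. Otherwise, by Lemma~\ref{lem:rigid}(ii), all members of $|D|$ would agree on the interior of some edge, which is impossible since $D$ has positive rank. We may therefore make the following choice for the rest of the section:
\begin{center}
\emph{$F$ is maximal among the sets of edges for which some $|E|_F$ is unobstructed,}
\end{center}
and $\Lambda=|E|_F$ is such an unobstructed set.

Let $G/F$ be the graph obtained by contracting the edges in $F$. For a vertex $w$ of $G/F$, let $\Gamma_w\subseteq\Gamma$ be its preimage. This is a connected subgraph, on which every member of $R_F(E)$ is constant. We call $w$ a \emph{terminal} if $\Gamma_w$ contains a cycle. The divisors in the next lemma are the reduced divisors of $\Lambda$ in the sense of \cite{L2}.

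\begin{Lemma}\label{lem:reduced}
For each vertex $w$ of $G/F$ there is $E_w\in\Lambda$ such that every $h\in R_F(E_w)$ attains its maximum on $\Gamma_w$. Every member of $\Lambda$ is at most $E_w$ on $\Gamma_w$.
\end{Lemma}

\begin{proof}
The functions in $R_F(E)$ that vanish on $\Gamma_w$ form a compact set closed under maxima. A member $f_w$ with largest integral is therefore pointwise largest. Put $E_w=E+\ddiv(f_w)$. If $h\in R_F(E_w)$ is normalized to vanish on $\Gamma_w$, then $f_w+h\leq f_w$, so $h\leq0$. In particular $\ddiv(h)\leq0$ on $\Gamma_w$, which gives the last statement.
\end{proof}

The maximality of $F$ is used in the following proposition, which holds for every graph $G$.

\begin{Prop}\label{prop:maximal}
Let $\Theta\subseteq\Lambda$ be nonempty, compact and connected, and suppose that it contains $E_w$ for every terminal $w$. Then $\Theta$ is unobstructed.
\end{Prop}

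\begin{proof}
For each cyclic subgraph $S$, the members of $\Lambda$ that are not deficient on $S$ form a nonempty compact set, by Lemma~\ref{lem:rigid}(i). Let $r_S$ be its distance from $\Theta$, and choose $S$ so that $r=r_S$ is largest. We must show that $r=0$.

If all edges of $S$ lie in $F$, then $S\subseteq\Gamma_w$ for a terminal $w$. Some member of $\Lambda$ is not deficient on $S$, so by Lemma~\ref{lem:reduced} neither is $E_w$. Hence $r=0$.

Suppose then that $S$ has an edge outside $F$ and that $r>0$. Put
\[
N=\{E'\in\Lambda:\delta(E',\Theta)<r\}.
\]
Each member of $\Lambda$ is joined to a nearest point of $\Theta$ by a tropical segment in $\Lambda$. So $N$ is connected, and its closure is $\overline N=\{E'\in\Lambda:\delta(E',\Theta)\leq r\}$. All members of $N$ are deficient on $S$. By Lemma~\ref{lem:rigid}(ii), $\overline N\subseteq|E'|_{F'}$, where $E'\in\Theta$ and $F'$ consists of $F$ and the edges of $S$. But $\overline N$ is unobstructed, because $r\geq r_{S'}$ for every cyclic subgraph $S'$. This contradicts the maximality of $F$.
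\end{proof}

It remains to find a tree system in $\Lambda$ that passes through the divisors $E_w$ of the terminals. Consider the blocks of $G/F$, counting each loop and each bridge as a block. Deleting the edges of a block $B$ leaves one component for each vertex $w$ of $B$, which we call the \emph{branch} of $B$ at $w$. We call $w$ a \emph{port} of $B$ if this branch contains a terminal, possibly $w$ itself. A \emph{link} is a block with exactly two ports. Let $\mathcal L$ be the graph whose vertices are the terminals and the ports of links, and which has one edge for each link, joining its two ports. The first part of the next proof is a standard argument for rooted triangle minors; compare \cite{WL}.

\begin{Lemma}\label{lem:links}
Suppose that $G$ contains no looped triangle and that there is at least one terminal. Then $\mathcal L$ is a tree. If $G$ also contains no looped tripod, then $\mathcal L$ is a path.
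\end{Lemma}

\begin{proof}
Suppose that a block $B$ has three ports $u,v,w$. Then $B$ is $2$-connected, so it has a cycle $C$ through $u$ and $v$. If $w\notin C$, there are two paths from $w$ to $C$ that meet only at $w$ and meet $C$ only at their ends. If they end at $u$ and $v$, they form with an arc of $C$ a cycle through $u,v,w$. So in all cases we find a cycle through $u$ and $v$ and a possibly trivial path from $w$ that meets the cycle only in a third vertex. Cutting the cycle into three arcs gives three disjoint connected subgraphs of $B$, containing $u,v,w$ respectively, each two joined by an edge. Add to them the branches at $u,v,w$ and take preimages in $G$. The result is a looped triangle. Hence every block has at most two ports.

A path between two terminals enters and leaves each block whose edges it uses at two distinct ports, so it uses only links. Conversely, every link is used by such a path. Therefore $\mathcal L$ is connected. The two ports of a link lie in different branches of it, so $\mathcal L$ has no cycle.

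If three links have a common port $w$, their other ports lie in three different components of $(G/F)-w$. Each of these components contains a terminal and is joined to $w$ by an edge. Their preimages form a looped tripod with $\Gamma_w$. This proves the last statement.
\end{proof}

The following is the analogue for $\Lambda$ of \cite[Lemma~5.1]{MT}.

\begin{Lemma}\label{lem:transition}
Let $B$ be a link with ports $u,v$, and let $\ddiv(h)=E_v-E_u$. Then $h$ attains its maximum on $\Gamma_u$ and its minimum on $\Gamma_v$, and it is constant on the preimage of each branch of $B$.
\end{Lemma}

\begin{proof}
We have $h\in R_F(E_u)$ and $-h\in R_F(E_v)$, so the first assertion follows from Lemma~\ref{lem:reduced}. Let $A\subseteq\Gamma$ be the preimage of the branch at a vertex $w$ of $B$, and let $c$ be the value of $h$ on $\Gamma_w$. The boundary of $A$ lies in $\Gamma_w$. So we obtain a rational function $h'$, constant on each edge in $F$, by setting $h'=\max(h,c)$ on $A$ and $h'=h$ elsewhere.

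Near a point of $A\setminus\Gamma_w$, the function $h'$ agrees with $\max(h,c)\in R(E_u)$. At any other point $x$ we have $h'(x)=h(x)$, and since $h'\geq h$ this gives $\ddiv(h')(x)\geq\ddiv(h)(x)$. Thus $h'\in R_F(E_u)$, and so $h'-h\in R_F(E_v)$. This function is nonnegative. It vanishes on $\Gamma_v$, which is either $\Gamma_w$ or disjoint from $A$. By Lemma~\ref{lem:reduced} it is zero, so $h\geq c$ on $A$. Interchanging $u$ and $v$ gives $h\leq c$ on $A$.
\end{proof}

\begin{proof}[Proof that (ii) implies (i) in Theorems~\ref{thm:main} and~\ref{thm:lifting}]
Assume that $G$ contains no looped triangle. We construct a tree system whose divisors lie in $\Lambda$ and include $E_w$ for every terminal $w$. If there is at most one terminal, we take $T$ to be a point, with divisor $E_w$ if there is a terminal $w$ and $E$ if there is none.

Otherwise, root the tree $\mathcal L$ at a leaf $v_0$. List the links as $B_1,\dots,B_n$, so that $B_j$ has one port $u_j\in\{v_0,\dots,v_{j-1}\}$ and one new port $v_j$. For $j=0,\dots,n$ we construct a tree system with divisors in $\Lambda$ such that:
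\begin{enumerate}[label=(\alph*)]
\item $\varphi$ is constant on each edge of $G$ that does not belong to $B_1,\dots,B_j$;
\item the divisor at the point $\varphi(\Gamma_w)$ is $E_w$, for $w=v_0,\dots,v_j$.
\end{enumerate}
For $j=0$, take a point with divisor $E_{v_0}$. Suppose that the system for $j-1$ has been constructed. Let $h$ have maximum $0$ and divisor $E_{v_j}-E_{u_j}$, and let $A$ be the preimage of the branch of $B_j$ at $u_j$. This branch contains $v_0,\dots,v_{j-1}$ and all the earlier links. By (a), $\varphi$ has a constant value $s$ on the connected subgraph $(\Gamma\setminus A)\cup\Gamma_{u_j}$, and by (b), $D_s=E_{u_j}$. By Lemma~\ref{lem:transition}, $h=0$ on $A$. We may therefore graft $h$ at $s$. The new divisors form the tropical segment from $E_{u_j}$ to $E_{v_j}$, which lies in $\Lambda$. Property (a) holds because $h$ is constant on each edge outside $B_j$. Property (b) holds because $\varphi$ is unchanged on $A$, while $\Gamma_{v_j}$, where $h$ is minimal, maps to the far end of the new segment.

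By Proposition~\ref{prop:maximal}, the final tree system is unobstructed. By Proposition~\ref{prop:completion}, $D$ is tree-induced. If $G$ also contains no looped tripod, then $\mathcal L$ is a path and $u_j=v_{j-1}$. Each segment is then attached at the far end of the previous one, so $T$ is a path, and Proposition~\ref{prop:completion} gives a genus-preserving lift.
\end{proof}

Applying this to a positive-rank divisor of least degree proves Theorem~\ref{thm:gonality}.

\section{The Excluded Minors}\label{sec:necessity}

We construct counterexamples on subgraphs of genus $4$ and $3$. They extend to the whole graph when the remaining cycles are made long.

\begin{Lemma}\label{lem:long}
Let $\Delta$ be a cyclic subgraph of $G$, and let $\Delta'\supseteq\Delta$ be a connected spanning subgraph of the same genus. Let $A$ be an effective divisor of positive rank on the metric graph $\Delta$. Put $D=A+\sum_ep_e$, where $e$ runs over the edges outside $\Delta'$ and $p_e$ is the midpoint of $e$. Suppose that each such edge has length greater than $2L\deg(D)$, where $L$ is the total length of $\Delta'$. Then:
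\begin{enumerate}[label=(\roman*)]
\item $D$ has positive rank on $\Gamma$, and $\deg(D)=\deg(A)+g(\Gamma)-g(\Delta)$;
\item for every pencil $(T,\varphi,(D_t))$ in $|D|$ there is a pencil $(T,\varphi|_\Delta,(A_t))$ in $|A|$ with $A_t\geq D_t$ on $\Delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The graph $\Delta'$ is a tropical modification of $\Delta$, so $A$ has positive rank on $\Delta'$. Let $f$ be a rational function on $\Delta'$ with $A+\ddiv(f)\geq0$. By Lemma~\ref{lem:compact}, its values at the ends of an edge $e$ outside $\Delta'$ differ by less than half the length of $e$. Extend $f$ over $e$ with slope $-1$ on a suitable segment running from $p_e$ toward the lower end, and slope $0$ elsewhere. The extension lies in $R(D)$, and the corresponding member of $|D|$ agrees with $A+\ddiv(f)$ on $\Delta'$. So every point of $\Delta'$, and every $p_e$, lies in the support of a member of $|D|$. These points include the vertices of a loopless model, and (i) follows.

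Now let $f\in R(D)$. On an edge $e$ outside $\Delta'$, the slope of $f$ can decrease only at $p_e$, and there by at most $1$. If the outgoing slope at an end of $e$ were positive, the values at the two ends would differ by at least half the length of $e$. This is impossible, since by Lemma~\ref{lem:compact} they differ by at most $L\deg(D)$. So these outgoing slopes are at most $0$. For $x\in\Delta$, let $Y$ be the fiber over $x$ of the retraction $\Delta'\to\Delta$. Since $\ddiv(f)\geq0$ on $Y\setminus\{x\}$, we get
\[
\ddiv(f)(x)\leq\sum_{y\in Y}\ddiv(f)(y)\leq\ddiv(f|_\Delta)(x).
\]
Given a pencil, write $D_t=D+\ddiv(f_t)$ and put $A_t=A+\ddiv(f_t|_\Delta)$. Then $A_t\geq D_t$ on $\Delta$. As $f_t-f_s$ and $\beta_{s,t}\circ\varphi$ differ by a constant, the $A_t$ satisfy \eqref{eq:system}. This proves (ii).
\end{proof}

When all three subgraphs $S_i$ in the next proof are of the first kind, $\Delta$ is the loop of loops studied in \cite{LPP}.

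\begin{Prop}\label{prop:triangle}
If $G$ contains a looped triangle, then for a nonempty open set of edge lengths there is a positive-rank divisor of degree $g(G)-1$ that is not tree-induced.
\end{Prop}

\begin{proof}
In each of the three cyclic subgraphs choose a connected spanning subgraph of genus $1$. Add three edges joining these in pairs, and repeatedly delete leaves. We obtain a subgraph $\Delta$ of genus $4$, consisting of disjoint subgraphs $S_1,S_2,S_3$ and paths $P_i$ of positive length from a point $v_i\in S_i$ to a point $u_{i+1}\in S_{i+1}$, with indices modulo $3$. Each $S_i$ is of one of two kinds:
\begin{itemize}
\item a cycle, with $u_i\neq v_i$;
\item a cycle with a possibly trivial path attached, whose far end is $u_i=v_i$.
\end{itemize}
Choose edge lengths so that the lengths $\ell_i$ of the $P_i$ satisfy the strict triangle inequalities. We can then choose $\sigma$ with
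\[
\max_i\ell_i<\sigma<\min_{i\neq j}(\ell_i+\ell_j),\qquad 2\sigma\neq\ell_1+\ell_2+\ell_3.
\]
By Lemmas~\ref{lem:long} and~\ref{lem:pencil}, it suffices to find a positive-rank divisor of degree $3$ on $\Delta$ whose linear system contains no pencil.

Identify $P_i$ with $[0,\ell_i]$, starting at $v_i$. For $x\in\prod_i[0,\ell_i]$, let $A(x)$ be the sum of the three points $x_i\in P_i$. If $\sum x_i=\sum x_i'$, then $A(x')-A(x)=\ddiv(f)$ for a function $f$ that has slope $\pm1$ between $x_i$ and $x_i'$ and slope $0$ elsewhere. It satisfies
\begin{equation}\label{eq:move}
f(u_{i+1})-f(u_i)=x_i-x_i'.
\end{equation}
In particular, the divisors
\[
A_1=A(0,\sigma-\ell_3,\ell_3),\qquad A_2=A(\ell_1,0,\sigma-\ell_1),\qquad A_3=A(\sigma-\ell_2,\ell_2,0)
\]
are linearly equivalent. We have $A_i=u_i+v_i+y_i$, with $y_i$ in the interior of $P_{i+1}$. If $S_i$ is of the second kind, then $2u_i$ is equivalent to twice the point where the attached path meets the cycle, and to twice the antipodal point. So the members of $|A_1|$ cover the vertices of a loopless model, and $A_1$ has positive rank.

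Let $\Delta_i$ be the closure of $\Delta\setminus S_i$. It contains $u_1,u_2,u_3$. We claim that every $f\in R(A_i)$ has these two properties:
\begin{enumerate}[label=(\alph*)]
\item $f$ attains its maximum at $u_i$ and $v_i$;
\item if $A_i+\ddiv(f)$ has degree at least $2$ on $S_i$, then $f$ is constant on $\Delta_i$.
\end{enumerate}
Let $M$ be the maximum locus of $f$. At $x\in M$, at most $A_i(x)$ tangent directions leave $M$. So each component of $\Delta\setminus\supp(A_i)$ is contained in $M$ or disjoint from it. Each component has $u_i$ or $v_i$ in its closure, and if $y_i\in M$ then a component adjacent to $y_i$ lies in $M$. Hence $M$ contains $u_i$ or $v_i$. If these points are distinct, $M$ must then contain one of the two arcs of $S_i$, so it contains both points. This proves (a). The degree of $A_i+\ddiv(f)$ on $S_i$ is $2$ plus the outgoing slopes of $f$ from $S_i$ along $P_{i-1}$ and $P_i$. By (a) these slopes are at most $0$, so under the hypothesis of (b) both vanish. Then $M$ meets, and so contains, both components of $\Delta\setminus(S_i\cup\{y_i\})$. This proves (b).

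Suppose that $(T,\varphi,(D_t))$ is a pencil in $|A_1|$, and put $t_i=\varphi(u_i)$. A map from a circle to a tree is not injective, so two points of $S_i$ have the same image $t$, and $D_t$ has degree at least $2$ on $S_i$. By (b), $D_t=A_i+\ddiv(h)$ with $h$ constant on $\Delta_i$. Therefore $D_{t_i}=A_i+\ddiv(f_i)$, where $f_i=h+\beta_{t,t_i}\circ\varphi$. Since $\beta_{t,t_i}$ is minimal at $t_i$, we have $f_i\geq f_i(u_i)$ on $\Delta_i$. By (a), $f_i$ is constant on $\Delta_i$.

Now $\beta_{t_1,t_2}\circ\varphi+f_1-f_2$ has divisor $A_2-A_1$, and $f_1-f_2$ takes the same value at $u_1,u_2,u_3$. Writing $d_{ij}=\dist(t_i,t_j)$, we obtain from \eqref{eq:move} that
\[
d_{12}=\ell_1,\qquad \tfrac12(d_{12}+d_{23}-d_{31})=\sigma-\ell_3.
\]
By cyclic symmetry, $d_{23}=\ell_2$ and $d_{31}=\ell_3$. Hence $2\sigma=\ell_1+\ell_2+\ell_3$, contrary to the choice of $\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The next proposition completes the proof of Theorem~\ref{thm:lifting}. Its last step is the obstruction to lifting a hyperelliptic graph with three bridges at a point \cite{ABBR2,KY}.

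\begin{Prop}\label{prop:tripod}
If $G$ contains a looped triangle or a looped tripod, then for a nonempty open set of edge lengths there is a positive-rank divisor of degree $g(G)-1$ with no genus-preserving lift.
\end{Prop}

\begin{proof}
Suppose that a divisor $D$ has a genus-preserving lift to a curve $X$. The lifted divisor is equivalent to the sum of a fiber of a finite morphism $X\to\mathbb P^1$ and an effective divisor $B_0$. Let $\psi$ be as in Theorem~\ref{thm:ABBR}(i). As in Lemma~\ref{lem:pencil}, the map $\varphi=\psi|_\Gamma$ and the divisors $D_t=\rho_*\psi^*(t)+\trop(B_0)$ form a pencil in $|D|$, with $m\geq m_\psi$. So $D$ is tree-induced, and the case of a looped triangle follows from Proposition~\ref{prop:triangle}.

If $G$ contains a looped tripod, it has a subgraph $\Delta$ of genus $3$ consisting of a vertex $c$, three disjoint cycles $S_1,S_2,S_3$, and three paths $P_i$ of positive length from $c$ to $S_i$. The divisor $A=2c$ has positive rank on $\Delta$. Choose edge lengths and $D$ as in Lemma~\ref{lem:long}, and suppose that $D$ has a genus-preserving lift. The pencil above gives a pencil $(T,\varphi|_\Delta,(A_t))$ in $|A|$, and $m_\psi(c)\leq A_{\varphi(c)}(c)\leq2$.

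Since $\varphi$ is not injective on $S_i$, some $A_{t_i}$ is supported on $S_i$. For $j\neq i$, the function $\beta_{t_i,t_j}\circ\varphi$ on $\Delta$ has divisor $A_{t_j}-A_{t_i}$, so it has slope $\pm2$ along the separating path $P_i$. Hence $\psi$ has expansion factor $2$ along all three paths. The map $C_c\to\mathbb P^1_\kappa$ thus has degree at most $2$ and at least three ramification points. By the Riemann--Hurwitz formula $g(C_c)\geq1$, so $g(X)>g(\Gamma)$, a contradiction.
\end{proof}

\section{Examples and Gonality}\label{sec:examples}

The hypothesis in \cite{MT} is a condition on the simplification of a loopless graph, which is obtained by identifying parallel edges. We can now say which simple graphs can take the place of trees.

\begin{Cor}
For a connected simple graph $H$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item on every metric graph with a loopless model whose simplification is $H$, every positive-rank divisor is tree-induced;
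\item $H$ does not have three disjoint connected subgraphs, each with at least two vertices, such that each two are joined by an edge.
\end{enumerate}
\end{Cor}

\begin{proof}
A cyclic subgraph of a loopless graph has at least two vertices, so a looped triangle gives three subgraphs of $H$ as in (ii). Conversely, three such subgraphs become a looped triangle when every edge of $H$ is doubled. Now apply Theorem~\ref{thm:main}.
\end{proof}

Both excluded minors contain three disjoint cycles, which gives the following.

\begin{Cor}\label{cor:two-cycles}
On a metric graph without three pairwise disjoint cycles, every positive-rank divisor is tree-induced and has a genus-preserving lift.
\end{Cor}

This covers all loopless graphs with at most five vertices, whatever their edge multiplicities, all simple graphs with at most eight vertices, the graphs $K_{m,n}$ with $m\leq5$, and all graphs in which some two vertices meet every cycle. Theorems~\ref{thm:main} and~\ref{thm:lifting} also cover $2$-connected graphs with many disjoint cycles, such as ladders. Of any three disjoint cycles in a ladder, one separates the other two, and this rules out both minors.

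We end with two examples that mark the limits of these results.

\begin{Ex}
Corollary~\ref{cor:two-cycles} has no analogue in rank $2$. The Heawood graph has $14$ vertices and girth $6$, so it does not have three disjoint cycles. It is the incidence graph of the Fano plane, and by Cartwright's theorem \cite{Car} it carries a divisor of rank $2$ with no lift of rank $2$ in residue characteristic $0$.
\end{Ex}

\begin{Ex}
The converse of Theorem~\ref{thm:gonality} is false. Give the complete graph $K_n$, $n\geq3$, any edge lengths, and let $E$ be the sum of $n-1$ distinct vertices. Every cycle contains two points of $\supp(E)$, so the tree system consisting of $E$ alone is unobstructed. By Proposition~\ref{prop:completion}, the geometric gonality is at most $n-1$. The divisorial gonality of a metric graph is at least the treewidth of its underlying graph \cite{DG}, which here is $n-1$. So the two gonalities agree for all edge lengths on $K_n$.

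Every graph, including Luo's example, is a minor of a complete graph. The class of graphs on which the two gonalities agree for all edge lengths is therefore not closed under minors, and no list of excluded minors describes it. We do not determine this larger class.
\end{Ex}

\end{document}
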